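\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sA}{\mathsf A}
\newcommand{\st}{\mathsf t}
\newcommand{\nm}[1]{\|#1\|}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title[Homotopy fixed points under the unramified torus]{Homotopy fixed points of $E_n$ under the unramified torus, at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

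\begin{abstract}
Let $H_n$ be the subgroup $W\F_{p^n}^\times\rtimes\Gal(\F_{p^n}/\F_p)$ of the extended Morava stabilizer group. For every odd prime $p$ and every $n\ge2$ we determine $H^*_c(H_n,E_{n*}/I_{n-1})$ as an $\F_p[v_{n-1}]$--module, giving the bidegree and the order of each cyclic factor. This computes $\pi_*(E_n^{hH_n}\wedge V(n-2))$ for $n<2p-2$, a range containing every case in which a finite Toda complex $V(n-2)$ exists. The case $n=2$ is due to Devinatz, who proposed the general computation.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an odd prime $p$ and an integer $n\ge 2$. We write $E_n$ for the Morava $E$--theory of the height $n$ Honda formal group law over $\F_{p^n}$. Thus
\[
E_{n*}=W\F_{p^n}\llbracket u_1,\dots,u_{n-1}\rrbracket[u^{\pm1}],\qquad |u|=-2,
\]
and the Hazewinkel generator $v_i$ maps to $u_iu^{1-p^i}$, $u^{1-p^n}$ or $0$ according as $i<n$, $i=n$ or $i>n$. Put $I_m=(p,u_1,\dots,u_{m-1})$. Devinatz and Hopkins \cite{DH} attach a homotopy fixed point spectrum $E_n^{hH}$ to each closed subgroup $H$ of the extended Morava stabilizer group $G_n$, together with a spectral sequence which starts from the continuous cohomology of $H$. We are concerned with
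\[
H_n=W\F_{p^n}^\times\rtimes\Gal(\F_{p^n}/\F_p).
\]

Devinatz \cite[Theorem 3.8]{D} computed $H^*_c(H_2,E_{2*}/p)$, and with it the mod $p$ homotopy of $E_2^{hH_2}$. He suggested that $\pi_*(E_n^{hH_n}\wedge V(n-2))$ should also be computable, and set up the $v_{n-1}$--Bockstein spectral sequence for that purpose. To our knowledge this has not been carried out for any $n\geq3$. For the whole group $G_2$, the corresponding computation goes back to Shimomura \cite{Sh} and has been redone by Peterson and VanKoughnett \cite{PV}. At greater heights, Miller, Ravenel and Wilson \cite{MRW} treat the differentials leaving the zero line for $G_n$, and Salch \cite{Sa} computes homotopy fixed points at height four modulo the maximal ideal. Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite{BM} obtain results for $G_n$ at all heights, after inverting $v_{n-1}$ and passing to a perfectoid extension.

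We carry out the computation for all $n$ and all odd $p$ (Theorem \ref{main}). Put $e=(p^n-1)/(p-1)$. For $n=3$ the orders of $v_2$--torsion which occur are $e$ and $e(p+p^2+\dots+p^m)$, $m\ge1$. From $n=4$ on, the orders are no longer given by a single sequence. They involve correction terms, governed by cyclic permutations of $\{1,\dots,n-2\}$ which depend on a $p$--adic digit of the degree. The number of free factors is
\[
2\Bigl(1+\Bigl\lfloor\frac{n-2}{p-1}\Bigr\rfloor+\Bigl\lfloor\frac{n-1}{p-1}\Bigr\rfloor\Bigr),
\]
so it agrees with the number found at height two exactly when $n<p$.

The proof uses a $p$--division point of the formal group as a coordinate. (The division points on this stratum were studied by Gross \cite{Gr}.) In this coordinate we need only two terms of the group action. The differentials on the zero line then follow by the method of \cite{MRW,D}, in which one takes a $p$th power and adds a correction. For the higher lines we construct $n-2$ approximate cocycles from $p$--power roots of the division point, and improve them using a Frobenius relation. A residue pairing then reduces each family of differentials to linear algebra.

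As in \cite{D}, the prime $2$ is not treated. The cohomological result has no other hypothesis. In passing to homotopy groups we assume $n<2p-2$, which excludes no finite Toda complex (Remark \ref{toda}).

\section{$H^*_c(H_n,E_{n*}/I_n)$ and a coordinate for the action}\label{s1}

Throughout,
\[
k=\F_{p^n},\quad d=n-1,\quad r=p^d,\quad q=p^n,\quad e=\frac{q-1}{p-1},\quad f=\frac{r-1}{p-1},\quad v=v_{n-1}.
\]
The element $v$ is invariant in $M_*=E_{n*}/I_{n-1}$. Write $Wk^\times=k^\times\times Z\times G$, where $Z=1+p\Z_p$ and $G\cong\Z_p^d$ is a complement to $Z$ in $1+pWk$. The group $Z$ acts trivially on $M_*$. The group $k^\times$ fixes $v$ and $v_n$ and acts on $u$ by the standard character. Hence $R_*=M_*^{k^\times}$ is the degreewise $v$--adic completion of $k[v,v_n^{\pm1}]$. Galois descent (see \cite[Section 1]{D}) and the K\"unneth formula give isomorphisms, compatible with the Bockstein sequences,
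\begin{equation}\label{descent}
k\otimes H^*_c(H_n,M_*/v^a)\cong \Lambda(\zeta)\otimes H^*_c(G,R_*/v^a),
\end{equation}
where $\zeta$ has bidegree $(1,0)$.

Define a homomorphism $g$ on $1+pWk$ by $g(1+pw)=-w\bmod p$, and put
\[
c=g^{r^2}-g^r,\qquad c_i=c^{p^i}.
\]
The $n$ conjugates of $g$ form a basis of $\Hom_c(1+pWk,k)$ and agree on $Z$. The $c_i$ are the differences of consecutive conjugates. So $c_0+\dots+c_d=0$, and
\[
H^*_c(G,R_*/v)=k[v_n^{\pm1}]\otimes\Lambda(c_0,\dots,c_{d-1}).
\]

Let $F$ be the $p$--typical formal group law over $R_*$, so that $[p]_F(X)=vX^r+_Fv_nX^q$.

\begin{lem}\label{fgl}
The series $F(X,Y)-X-Y$ is a power series in $X^{r/p}$ and $Y^{r/p}$, and it begins in degree $r$. Among its terms with coefficient a scalar multiple of $v$ or of $v_n$, the only one in which $Y$ has exponent $r/p$ is $-vX^{r-r/p}Y^{r/p}$.
\end{lem}

\begin{proof}
Lift $F$ to $\Z_{(p)}[v_d,v_n]$, with logarithm $\sum l_iX^{p^i}$, where $pl_i=\sum_{j<i}l_jv_{i-j}^{p^j}$. Then $l_i=0$ for $0<i<d$, and $p^{\lfloor i/d\rfloor}l_i$ is integral. Hence $\log'(X)\equiv1\bmod p^{d-1}$. Therefore $\partial F/\partial X=\log'(X)/\log'(F)\equiv 1\bmod p^{d-1}$, and likewise for $Y$. This proves the first assertion. When $v_d=0$, the same argument shows that all exponents are divisible by $r$. Finally, the part of $F$ of degree $r$ is $-v\,((X+Y)^r-X^r-Y^r)/p$, and $\binom r{r/p}/p\equiv1\bmod p$.
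\end{proof}

Each $\gamma\in G$ comes with a strict isomorphism
\[
\phi_\gamma\colon F\to\gamma F,\qquad \phi_\gamma(X)=\sum_{i\ge0}{}^{\gamma F}\,t_iX^{p^i},\qquad t_0=1.
\]
Here $t_i=t_i(\gamma)$ is the value at $\gamma^{-1}$ of the continuous function denoted $t_i$ in \cite[Section 1]{D}. In particular $t_n\equiv g(\gamma)v_n\bmod v$. Since $\gamma$ commutes with $k^\times$, we have $t_i\in R_{2(p^i-1)}$. The right unit formula \cite[Theorem A2.2.5]{Ra} reads
\begin{equation}\label{unit}
\sum_i{}^{\gamma F}\bigl(t_iv^{p^i}X^{rp^i}+_{\gamma F}t_iv_n^{p^i}X^{qp^i}\bigr)
=\sum_i{}^{\gamma F}\bigl(vt_i^rX^{rp^i}+_{\gamma F}\gamma(v_n)t_i^qX^{qp^i}\bigr).
\end{equation}
For degree reasons, $v^2$ divides $\gamma v_n-v_n$ and the $t_i$ with $0<i<d$, while $v$ divides $t_d$. So modulo $v^2$ the terms with $i=0$ in \eqref{unit} cancel, and the lowest remaining terms give $t_dv_n^r\equiv vt_n^r$. That is,
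\begin{equation}\label{td}
t_d\equiv g^rv \mod v^2 .
\end{equation}

From now on we set $v=1$. This embeds each $R_t$ in $k(\!(v_n^{-1})\!)$. Let
\[
K=k(\!(z)\!),\qquad z^{1-p}=-v_n,\qquad y=z^{r-1}.
\]
The ring $R_0=k\llbracket v^ev_n^{-f}\rrbracket$ maps onto $k\llbracket y\rrbracket$. The action of $G$ extends uniquely to $K$ with $\gamma z\in z(1+yk\llbracket y\rrbracket)$. Let $\nu$ be the valuation with $\nu(y)=1$, and write $O(y^a)$ for any term with $\nu\ge a$. Modulo $X^{r^2}$ the formal sums in \eqref{unit} are ordinary sums, so
\begin{equation}\label{frob}
t_i+t_{i-1}v_n^{p^{i-1}}=t_i^r+\gamma(v_n)t_{i-1}^q\qquad(1\le i<d).
\end{equation}

\begin{prop}\label{action}
For $i\ge1$ we have $t_i\in z^{1-p^i}yk\llbracket y\rrbracket$. Moreover
\begin{gather}
\gamma z\equiv\sum_{i\ge0}t_i^rz^{p^i}\mod K^{r/p},\label{add}\\
\gamma z=z+z^r\bigl(c_0-c_{d-1}y^{r/p}+O(y^{2r/p})\bigr).\label{two}
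\end{gather}
\end{prop}

\begin{proof}
A monomial $v^av_n^b$ of degree $2(p^i-1)$, with $a\ge0$, maps to $\pm z^{1-p^i}y^\mu$, where $\mu=a+pb$. We have
\[
(q-1)\mu=p(p^i-1)+(p-1)a .
\]
For $i\ge1$ this gives $\mu\ge1$, which is the first assertion. It also shows that $t_i^rz^{p^i}$ is a sum of multiples of $z^ry^{r\mu-p^i}$, with $r\mu-p^i\ge(p^i-q)/(q-1)$. For $0<i<d$ the exponent $r\mu-p^i$ is at least $r-r/p$. For $i\ge d$ it is a nonnegative multiple of $r$, and it vanishes only for the monomial $v$ in $t_d$ and the monomial $v_n$ in $t_n$. By \eqref{td},
\begin{equation}\label{sum}
\sum_{i\ge1}t_i^rz^{p^i}=z^r\bigl(g^{r^2}-g^r+O(y^{r-r/p})\bigr).
\end{equation}

An element of $R_{2m}$ has $z$--adic order at least $-m/e$. Hence $F$, $\gamma F$, their $p$--series and $\phi_\gamma$ converge at arguments of $z$--adic order greater than $1/e$. The element $z^{1/r}$ is such an argument, and as $p$ is odd,
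\[
[p]_F(z^{1/r})=z+_F(-z)=0.
\]
So $w=\phi_\gamma(z^{1/r})^r$ satisfies $w=-\gamma(v_n)w^p$. We have $w=\sum^{F'}t_i^rz^{p^i}$, where $F'$ is obtained by raising the coefficients of $\gamma F$ to the $r$th power.

Consider a term $\gamma(v^av_n^b)^rX^iY^j$ of $F'(X,Y)-X-Y$. Here $a,b\geq0$ and $a(r-1)+b(q-1)=i+j-1$. If $X\in zk\llbracket y\rrbracket$ and $Y\in z^rk\llbracket y\rrbracket$, this term lies in $z^ry^{a+b+j-1}k\llbracket y\rrbracket$. If $X$ also lies in $z^rk\llbracket y\rrbracket$, it gains a factor $y^i$ and is $z^rO(y^r)$. Thus \eqref{sum} holds for the formal sum as well.

By Lemma \ref{fgl}, $i$ and $j$ are positive multiples of $r/p$, and so $a+b\equiv1\bmod r/p$. Hence $a+b+j-1\ge2r/p$, except for the term $-X^{r-r/p}Y^{r/p}$. Since $r-r/p\ge 2r/p$, it follows that $w$ equals the right side of \eqref{two}. In particular $w$ is the root of $w^{1-p}=-\gamma v_n$ with leading term $z$, so $w=\gamma z$. Formula \eqref{add} follows from Lemma \ref{fgl}.
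\end{proof}

\section{The Bockstein spectral sequence}\label{s2}

Let $(C,\delta)$ be the algebra of continuous cochains on $G$ with values in $K$, under cup product. Let $C_s$ be the subcomplex on which $\nu\ge s$. The complex $C$ is graded by the exponent of $z$ modulo $r-1$, and all cochains below are homogeneous. The filtration gives a multiplicative spectral sequence with
\[
\cE_1=k[z^{\pm1}]\otimes\Lambda(c_0,\dots,c_{d-1}),
\]
in which $d_\ell$ raises $\nu$ by the integer $\ell$. We call $N$ the \emph{order} of $z^Nc_{i_1}\cdots c_{i_l}$. If $\nu(\delta b)>\nu(b)$, the \emph{leading term} of the cochain $b$ is its class in $\cE_1$.

The classes whose order is divisible by $p-1$ make up $H^*_c(G,R_*/v)$, and a class of order $N$ has internal degree $-2eN$. On these classes $d_\ell$ is the $v$--Bockstein differential of length $e\ell$, and there are no other Bockstein differentials.

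\begin{lem}\label{module}
Suppose that $\cE_1$ has a basis of monomials consisting of classes which survive to $\cE_\infty$ and of pairs joined by a nonzero differential. Discard those whose order is not divisible by $p-1$. Then $H^*_c(H_n,M_*)$ is $\Lambda(\zeta)$ tensored with the product of the following modules: a copy of $\F_p[v]$ on each survivor, and a copy of $\F_p[v]/(v^{e\ell})$ on each target of a $d_\ell$.
\end{lem}

\begin{proof}
By \eqref{descent}, the Bockstein spectral sequence for $H_n$ has a basis of the same description, doubled by $\zeta$. For each pair choose cochains with $\delta a=v^{e\ell}b$. For each survivor choose a cocycle; this is possible by compactness, since the groups $H^*_c(H_n,M_t/v^a)$ are finite. These choices define a map from a product of elementary complexes of $\F_p[v]$--modules to $C^*_c(H_n,M_*)$. Both sides are $v$--complete and $v$--torsion free, and the map is a quasi-isomorphism modulo $v$. Hence it is a quasi-isomorphism.
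\end{proof}

Two rules will be used constantly.
\begin{itemize}
\item[(R1)] If $p^m\mid s$, then $\gamma z^s=z^s(1+O(y^{p^m}))$. So moving $z^s$ past $\delta$, or past a cochain in a product, costs an error whose valuation exceeds the sum of the valuations of the factors by at least $p^m$.
\item[(R2)] For each $\rho>0$ the ring $\bigoplus_sH^*(C_s/C_{s+\rho})$ is graded commutative, being the cohomology of $G$ with coefficients in a commutative ring. Suppose that $\nu(b_i)\ge s_i$ and $\nu(\delta b_i)\ge s_i+\rho$, and put $s=\sum s_i$. Then products of the $b_i$ obey the rules of graded commutativity modulo $\delta C_s+C_{s+\rho}$. In particular, a repeated factor of degree one gives zero.
\end{itemize}

For $m\ge d-1$ put
\[
a_m=p^{d-1}+p^d+\dots+p^m,\qquad\varepsilon_m=(-1)^{m-d+1},\qquad \bar\eta=z^{-fr/p}c_{d-1}.
\]

\begin{prop}\label{zs}
If $\ord_p(s)=m\ge d-1$, there is an element $z_s=z^s(1+O(y^{p^m-p^{m-1}}))$ of $K$ such that $\delta z_s$ has leading term
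\[
\varepsilon_m(s/p^m)\,z^sy^{a_m}c_{d-1}=\varepsilon_m(s/p^m)\,z^{s+fp^{m+1}}\bar\eta .
\]
Moreover, $\bar\eta$ is the leading term of a cocycle $\eta$.
\end{prop}

\begin{proof}
By \eqref{two}, $\delta(y^{-1})=c_0-c_{d-1}y^{r/p}+O(y^{2r/p})$. Hence $\psi=\sum_{i=0}^{d-1}y^{-p^i}$ satisfies
\[
\delta\psi=-c_d-c_{d-1}y^{r/p}+O(y^{2r/p}).
\]
Define $x_{d-1}=y^{-r/p}$ and $x_{m+1}=x_m^p+\varepsilon_my^{N}\psi$, where $N=pa_m-p^{m+1}$. We claim that
\begin{equation}\label{xm}
\delta x_m=\varepsilon_my^{a_m-p^m}\bigl(c_{d-1}+O(y^{r/p})\bigr),\qquad x_m=y^{-p^m}\bigl(1+O(y^{p^m-p^{m-1}})\bigr).
\end{equation}
This is clear for $m=d-1$. If it holds for $m$, then $\delta(x_m^p)=\varepsilon_my^N(c_d+O(y^r))$. Since $r\mid N$, we have $\delta(y^N\psi)=y^N(\delta\psi+O(y^{r-r/p}))$. Adding, we get the first formula for $m+1$, because $N+r/p=a_{m+1}-p^{m+1}$. The second follows from $pa_m-r/p\ge p^{m+1}-p^m$.

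Put $\kappa=s/(p^m(1-r))\in\Z_p^\times$ and $z_s=z^s(y^{p^m}x_m)^\kappa$. Then $\gamma z_s/z_s=(\gamma x_m/x_m)^\kappa$, which gives the first assertion.

Finally, take $s=p^m$. The cochain $z^{-fp^{m+1}}z_s^{-1}\delta z_s$ has leading term $\pm\bar\eta$, and $\delta$ raises its valuation by at least $p^m$. So $\bar\eta$ is a permanent cycle, and compactness provides $\eta$.
\end{proof}

We set $z_0=1$. When $n=2$, Proposition \ref{zs} says that $d_{a_m}z^s$ is a unit multiple of $z^{s+p^{m+1}-1}c_0$. These differentials use every monomial except $1$ and $z^{-1}c_0$ exactly once, and we recover Devinatz's theorem. \emph{Until the statement of Theorem \ref{main} we assume $d\ge2$.} Then
\[
r\ge9,\qquad d-1\le r/9 .
\]

By \eqref{add}, $\gamma z-z$ is now a $p$th power, so $dz$ is invariant. The residue of $b\,dz$ therefore defines a $G$--map $K\to k$. Evaluating on a cycle which represents the fundamental class of $G$, we obtain a linear map
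\[
\textstyle\int\colon C^d\to k.
\]
It vanishes on coboundaries and on cochains with $\nu>\nu(z^{-1})$. It is nonzero on any cochain with leading term $z^{-1}c_0\cdots c_{d-1}$.

\section{Approximate cocycles}\label{s3}

Let $P=\{1,\dots,d-1\}$. For $S\subset P$ put $\nm S=\sum_{j\in S}p^j$ and $S^c=P\setminus S$. A symbol with subscript $S$ denotes the product over $j\in S$, taken in increasing order. For $j\in P$ put
\[
\bar\xi_j=-z^{p^j}y^{p^{j-1}}c_{j-1}\in\cE_1 .
\]
For $h\ge0$ let $L_h=(r/p)(r^h-1)/(r-1)$. Note that
\[
L_h\le\tfrac38r^h,\qquad (d-1)L_h\le r^{h+1}/24.
\]

\begin{lem}\label{xi}
There are one-cochains $\xi^{(h)}_j$, for $h\ge0$ and $j\in P$, with the following properties. Write $\beta_j=z^{-r^hp^j}\xi_j^{(h)}$ and, if $h\ge1$, $\alpha_j=z^{-r^hp^j}\xi_j^{(h-1)}$.
\begin{enumerate}
\item[(i)] The cochain $\xi_j^{(0)}$ has leading term $\bar\xi_j$.
\item[(ii)] $\nu(\beta_j)\ge-L_h$ and $\nu(z^{-r^hp^j}\delta\xi_j^{(h)})\ge\frac34p^jr^{h+1}$.
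\item[(iii)] If $h\ge1$, then $\beta_j=\alpha_j+\dots+\alpha_{d-1}+O(y^{p^jr^h-L_h})$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two unipotent upper triangular matrices indexed by $P$. The matrix $\st=\st(\gamma)$ has $(j,j+i)$ entry $t_i^{p^j}$. The matrix $\sA$ has $(j,j+1)$ entry $v_n^{p^j}$ and no other entries above the diagonal. For $i\ge j$, the $(j,i)$ entry of $\sA^{-1}$ is $z^{p^j-p^i}$. A superscript $[a]$ will mean that every entry is raised to the power $a$. Then \eqref{frob} says that
\begin{equation}\label{mat}
\st\sA=\gamma(\sA)\,\st^{[r]}.
\end{equation}

Consider the column vector $\kappa=(z^{p^j/r})_{j\in P}$, with entries in $K^{1/r}$. By \eqref{add}, $\gamma\kappa\equiv\st\kappa$ modulo $K$. So $\kappa'=\sA^{-1}\kappa$ satisfies $\gamma\kappa'\equiv\st^{[r]}\kappa'$ modulo $K$. Since $x_d=y^{-r}+\psi$, we have
\[
\kappa'_j=z^{p^j}\sum_{i=j}^{d-1}y^{-p^i/r}\equiv\Theta^{p^j/r}\mod K,
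\qquad\text{where}\quad \Theta=z^r\bigl(\psi+\tfrac12y^{-r}\bigr)=\tfrac12z^{r^2}(x_d^2-\psi^2).
\]
Define
\[
\kappa^{(0)}_j=\Theta^{p^j/r},\qquad\kappa^{(h)}=(\sA^{[r^h]})^{-1}\kappa^{(h-1)},\qquad
\xi^{(h)}(\gamma)=\gamma\kappa^{(h)}-\st^{[r^{h+1}]}\kappa^{(h)} .
\]
Then $\xi^{(0)}$ takes values in $K$. By \eqref{mat},
\[
\xi^{(h)}=\gamma(\sA^{[r^h]})^{-1}\xi^{(h-1)},
\]
so every $\xi^{(h)}$ takes values in $K$.

We have $z^{-r^hp^i}=z^{-r^{h-1}p^i}y^{-r^{h-1}p^i}$ and $L_h=L_{h-1}+r^h/p$. Induction on $h$ therefore gives $\nu(z^{-r^hp^j}\kappa_j^{(h)})\ge-r/p-L_h$. By Proposition \ref{action}, the difference $\delta\kappa_j^{(h)}-\xi_j^{(h)}=\sum_{i\ge1}t_i^{p^jr^{h+1}}\kappa_{j+i}^{(h)}$, multiplied by $z^{-r^hp^j}$, has valuation at least
\begin{equation}\label{err}
\min_{1\le i\le d-2}p^jr^h(r-p^i+1)-r/p-L_h\ \ge\ \bigl(\tfrac89-\tfrac18\bigr)p^jr^{h+1}\ >\ \tfrac34p^jr^{h+1}.
\end{equation}
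(The difference is zero if $d=2$.) Since $\delta\delta=0$, this proves the second part of (ii).

By \eqref{xm}, $\delta(x_d^2/2)$ has leading term $-y^{r/p-r}c_{d-1}$. The term $\delta(\psi^2)=O(y^{-r/p})$ has greater valuation, and so does the contribution of $\delta(z^{r^2})$. So $\delta\Theta$ has leading term $-z^ry^{r/p}c_{d-1}$. Together with \eqref{err} for $h=0$, this proves (i). The first part of (ii), and (iii), now follow by induction from the recursion for $\xi^{(h)}$ and (R1).
\end{proof}

For large $h$ the $\xi_j^{(h)}$ are very nearly cocycles. Their products, however, are cohomologous to cochains of much greater valuation, which we must identify.

Let $\Lambda$ be the exterior algebra over $k$ on symbols $\sa_j$, $j\in P$, and put $\sfb_j=\sa_j+\dots+\sa_{d-1}$. Define $J_{S,X}$ by $\sfb_S=\sum_XJ_{S,X}\sa_X$. For $0\ne\omega\in\Lambda$, the \emph{leading set} $\ld\omega$ is the set $X$ with greatest $\nm X$ such that $\sa_X$ occurs in $\omega$.

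For $\mu\in P$, let $\sigma_\mu$ be the permutation of $P$ given by
\[
\sigma_\mu(i)=i\quad(i<\mu),\qquad\sigma_\mu(\mu)=d-1,\qquad\sigma_\mu(i)=i-1\quad(i>\mu).
\]
Let $\sigma_d$ be the identity. Put $\sigma S=\sigma_{\min S}(S)$ and $\sigma\emptyset=\emptyset$. If $S=\{s_1<\dots<s_l\}$, then $\sfb_S=(\sfb_{s_1}-\sfb_{s_2})\cdots(\sfb_{s_{l-1}}-\sfb_{s_l})\sfb_{s_l}$. So
\[
\ld\sfb_S=\sigma S,\qquad J_{S,\sigma S}=1 .
\]
Finally, define integers
\begin{equation}\label{w}
w_1(X)=\nm X/p-\nm X,\qquad w_{h+1}(X)=w_h(\sigma X)-r^h\nm X,\qquad\Delta_h=-w_h(P).
\end{equation}
By induction, $w_h(X)$ is a strictly decreasing function of $\nm X$, with values in $[-\Delta_h,0]$. We have
\[
\Delta_h=\nm P\frac{r^h-1}{r-1}-\frac{\nm P}p,\qquad a_{dh-1}=(\nm P+1)\frac{r^h-1}{r-1}-\frac{\nm P}p,
\]
so that
\begin{equation}\label{Delta}
\tfrac23r^{h-1}\nm P\le\Delta_h<a_{dh-1}<r^h/2 .
\end{equation}
Put $Q_h=r^{h-1}\nm P+r^h/8$. Since $\nm P<r/2$, we have $Q_h<\frac58r^h$ and
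\begin{equation}\label{Q}
Q_h+L_h<r^h,\qquad 2Q_h-\Delta_h<r^h,\qquad Q_h+(d-1)L_h<r^{h+1}/8 .
\end{equation}

\begin{prop}\label{B}
There are cochains $B_S^{(h)}$, for $h\geq0$ and $S\subset P$, with $B_S^{(0)}=\xi_S^{(0)}$ and with the following properties. For $h\ge1$ write $A_X=z^{-r^h\nm X}B_X^{(h-1)}$.
\begin{enumerate}
\item[(a)] $B_S^{(h)}=\xi_S^{(h)}+\delta b$, where $\nu(z^{-r^h\nm S}b)\ge-r^{h+1}/8$. Also $\nu(z^{-r^h\nm S}\delta B_S^{(h)})\ge2r^{h+1}$.
\item[(b)] $A_X\equiv\alpha_X$ modulo $\delta C_{-Q_h}+C_{r^h}$.
\item[(c)] $z^{-r^h\nm S}B_S^{(h)}=\sum_XJ_{S,X}A_X+O(y^{r^h})$.
\item[(d)] $\nu(A_X)=w_h(X)$, and the leading term of $A_X$ is $z^s\bar\xi_Y$ for some $Y\subset P$ and some multiple $s$ of $r$.
\end{enumerate}
\end{prop}

\begin{proof}
The second assertion of (a) follows from the first and Lemma \ref{xi}(ii), since $\frac94r^{h+1}-(d-1)L_h>2r^{h+1}$. So (a) holds for $h=0$. Let $h\ge1$, assume the proposition for $h-1$, and drop $h$ from the notation $\xi^{(h)}$, $Q_h$, $L_h$.

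Part (d) follows from (c) and (d) for $h-1$, or from Lemma \ref{xi}(i) if $h=1$. Put $\lambda_i=-r^{h-1}p^i-L_{h-1}$. By Lemma \ref{xi}(ii) and (R1),
\begin{equation}\label{alpha}
\nu(\alpha_i)\ge\lambda_i\ge-L,\qquad\nu(\delta\alpha_i)\ge\lambda_i+\tfrac34p^ir^h,\qquad\sum_{i\in X}\lambda_i\ge-Q\quad(X\subset P).
\end{equation}
Part (b) follows from (a) for $h-1$ and (R1), because $pr^h-Q\ge r^h$.

Put $\Omega_S=\sum_XJ_{S,X}\alpha_X$. By induction on $|S|$ we construct $\Xi_S=\xi_S+\delta b_S$ such that
\begin{equation}\label{ind}
\nu(z^{-r^h\nm S}b_S)\ge-Q-|S|L,\qquad z^{-r^h\nm S}\Xi_S=\Omega_S+O(y^{\rho-r^h}),
\end{equation}
where $\rho=\frac34p^{\min S}r^h$. We start with $\Xi_\emptyset=1$ and $b_\emptyset=0$.

Let $s=\min S$ and $S'=S\setminus\{s\}$. The value of $\rho$ for $S'$ is at least $p$ times its value for $S$, which more than compensates for multiplication by $\beta_s$. So (R1), Lemma \ref{xi}(iii) and \eqref{Q} give
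\[
z^{-r^h\nm S}\xi_s\Xi_{S'}\equiv\beta_s\Omega_{S'}\equiv(\alpha_s+\dots+\alpha_{d-1})\Omega_{S'}\mod C_{\rho-r^h}.
\]
Only factors $\alpha_i$ with $i\ge s$ occur on the right. By \eqref{alpha} and (R2), the right side equals $\Omega_S+\delta b'+O(y^{\rho-r^h})$, with $\nu(b')\ge-Q-L$. Put $b_S=-\xi_sb_{S'}-z^{r^h\nm S}b'$. Then
\[
\Xi_S=\xi_s\Xi_{S'}-\delta(z^{r^h\nm S}b')-(\delta\xi_s)b_{S'} .
\]
After multiplication by $z^{-r^h\nm S}$, the last term has valuation at least $\frac34p^sr^{h+1}-r^{h+1}/8\ge\rho$. Applying (R1) to the middle term gives \eqref{ind}.

Now $\rho-r^h\ge r^h$. By (b), $\Omega_S=\sum J_{S,X}A_X+\delta b''+O(y^{r^h})$, with $\nu(b'')\ge-Q$. The cochain $B_S^{(h)}=\Xi_S-\delta(z^{r^h\nm S}b'')$ satisfies (c) by (R1), and (a) by \eqref{Q}.
\end{proof}

\section{Computation of $\pi_*(E_n^{hH_n}\wedge V(n-2))$}\label{s4}

We begin with the short differentials.

\begin{prop}\label{short}
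For $0\le m\le d-1$,
\[
\cE_{p^m}=k[z^{\pm p^m}]\otimes\Lambda(\bar\xi_1,\dots,\bar\xi_m,c_m,\dots,c_{d-1}).
\]
The differential $d_{p^m}$ sends $z^{p^m}$ to $z^{p^m}y^{p^m}c_m$ and vanishes on the exterior generators. There are no other differentials of length less than $r$, and
\[
\cE_r=k[z^{\pm r}]\otimes\Lambda(\bar\xi_1,\dots,\bar\xi_{d-1},\bar\eta).
\]
\end{prop}

\begin{proof}
The $c_i$ and $\bar\eta$ are permanent cycles, and the $\bar\xi_j$ survive to $\cE_r$ by Lemma \ref{xi}. The differential on $z^{p^m}$ comes from \eqref{two}. Taking homology replaces the generators $z^{\pm p^m}$ and $c_m$ by $z^{\pm p^{m+1}}$ and $y^{p^m}c_m$. The last class is $-z^{-p^{m+1}}\bar\xi_{m+1}$ if $m<d-1$, and $z^{fr}\bar\eta$ if $m=d-1$. All the new generators survive to $\cE_{p^{m+1}}$.
\end{proof}

The order of $\bar\xi_X$ is $\nm X+(r-1)\nm X/p$. Modulo $r$ this is $(p-1)\nm X/p$, which lies in $[0,r/p)$. The order of $\bar\eta$ is $-r/p$ modulo $r$. So a monomial in $\cE_r$ is determined by its order $N$, and we denote it by $[N]$. Since $\bar\xi_P\bar\eta=\pm z^{-1}c_0\cdots c_{d-1}$, the product $[N][-1-N]$ is also $\pm z^{-1}c_0\cdots c_{d-1}$. We call these two monomials \emph{dual}.

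The longer differentials will be read off from a lemma about $\Lambda$. Fix $j$ with $0\le j\le d-1$, and fix $\theta\in\F_p$. For $S\subset P$, put $\epsilon_S=1$ if $j\in S$ and $\epsilon_S=0$ otherwise. When $\theta\ne\epsilon_S$, we define sets $X=X(S,j,\theta)$ and $X'=X'(S,j,\theta)$ as follows. If $j=0$, then $X=S$ and $X'=S^c$. If $j\ge1$, then
\begin{equation}\label{rule}
X=\sigma_\mu(S),\qquad X'=\sigma_{\mu'}(S^c),\qquad\mu=\min(S\cup\{j\}),\qquad\mu'=\min(S^c\cup\{j\}),
\end{equation}
with two exceptions:
\begin{itemize}
\item if $\mu=j$ and $\theta=0$, or if $j=1$ and $\theta\ne1$, replace $\mu$ by $j+1$;
\item if $\mu'=j$ and $\theta=1$, replace $\mu'$ by $j+1$.
\end{itemize}

Fix also an integer $l$ and a subset $T$ of $\{1,\dots,j-1\}$, with complement $T'$ in $\{1,\dots,j-1\}$. Let $S$ range over the subsets of $P$ with $|S|=l$ and $S\cap\{1,\dots,j-1\}=T$. Let $W$ be the span of the $\sfb_S$, and $W'$ the span of the $\sfb_{S^c}$. These are paired perfectly by the coefficient $\langle\omega,\omega'\rangle$ of $\sa_P=\sfb_P$ in $\omega\omega'$. Define $D\colon W\to W$ by $D\sfb_S=(\theta-\epsilon_S)\sfb_S$. For $0\ne\omega\in W$, let $\ld^*\omega$ be the set with least $\nm{\cdot}$ among the sets $\ld\omega'$ such that $\omega'\in W'$ and $\langle\omega,\omega'\rangle\ne0$.

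\begin{lem}\label{linear}
There are bases $(\omega_S)$ of $W$ and $(\omega_S')$ of $W'$, each with distinct leading sets, such that $\langle D\omega_S,\omega'_{S_1}\rangle\ne0$ exactly when $S=S_1$ and $\theta\ne\epsilon_S$. For such $S$, we have $\ld\omega_S=X(S,j,\theta)$ and $\ld\omega'_S=X'(S,j,\theta)$.
\end{lem}

\begin{proof}
If $j=0$, take $\sa_S$ and $\sa_{S^c}$. If $T$ and $T'$ are both nonempty, take $\sfb_S$ and $\sfb_{S^c}$. Their leading sets $\sigma S$ and $\sigma S^c$ are distinct as $S$ varies, because $\min S$ and $\min S^c$ are fixed.

For $j\ge1$, interchanging $W$ and $W'$ replaces $\theta$ by $1-\theta$. So we may assume that $T=\emptyset$, and that $\theta\ne1$ if $j=1$. It is enough to find a basis $(\omega_S)$ with distinct leading sets such that $D\omega_S=0$ when $\theta=\epsilon_S$, while otherwise $\ld\omega_S=X$ and $\ld^*D\omega_S=X'$, the sets $X'$ being distinct. Indeed, we can then extend the nonzero $D\omega_S$ to a basis of $W$ with distinct values of $\ld^*$, and take the dual basis of $W'$.

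Put
\[
(\chi_j,\dots,\chi_{d-1})=(\sfb_j,\sa_j,\dots,\sa_{d-2}),\qquad(\chi'_j,\dots,\chi'_{d-1})=(\sa_j,\sfb_{j+1},\sa_{j+1},\dots,\sa_{d-2}).
\]
(For $j=d-1$ each list has only its first entry.) Then $\ld\chi_S=\sigma_j(S)$ and $\ld\chi_S'=\sigma_{j+1}(S)$.

Suppose $j\ge2$. The $\sfb_{S^c}$ have distinct leading sets, and $\nm{\sigma S^c}$ increases with $\nm{S^c}$. So $\ld^*\omega=\sigma S^c$, where $\sfb_S$ is the term with greatest $\nm S$ in the expansion of $\omega$ in the $\sfb$'s. Recall that $\sa_{i-1}=\sfb_{i-1}-\sfb_i$. If $\theta\ne0$, take $\omega_S=\chi_S$. Its top term is $\pm\sfb_S$, and it is a multiple of $\sfb_j$ when $j\in S$. If $\theta=0$, take $\omega_S=\chi'_S$. Then $D\omega_S=0$ for $j\notin S$. For $j\in S$ we have $D\omega_S=-\sfb_j\chi'_{S\setminus\{j\}}$, which has top term $\pm\sfb_S$.

Suppose $j=1$. Then $\ld^*\omega=(\ld\omega)^c$. If $\theta=0$, again take $\omega_S=\chi'_S$. For $1\in S$, the leading set of $\sfb_1\chi'_{S\setminus\{1\}}$ is $\sigma_1(S)$; when $2\in S$, use $\sfb_1\sfb_2=\sa_1\sfb_2$ to see this. If $\theta\ne0,1$, then $D/\theta$ is the algebra automorphism $\varphi$ which multiplies $\sfb_1$ by $1-1/\theta$ and fixes the other $\sfb_i$. Take $\omega_S=\chi'_S$, after replacing $\chi_2'$ by $\varphi^{-1}\sa_1$. Both $\varphi\sa_1$ and $\varphi^{-1}\sa_1$ have leading set $\{d-1\}$. Hence $\ld\omega_S=\sigma_2(S)$ and $\ld\varphi\omega_S=\sigma_1(S)$.
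\end{proof}

Now let $m=dh+j$, with $h\ge1$ and $0\le j\le d-1$. For integers $\tau$ and $l$, let $W_\tau$ be the span of those $\sfb_S$ with $|S|=l$ for which
\[
s=\tau-r^h\nm S
\]
is divisible by $p^m$. If $W_\tau\ne0$, then $r^h\mid\tau$, and $W_\tau$ is one of the spaces $W$ above. The residue
\[
\theta=s/p^m+\epsilon_S\in\F_p
\]
depends only on $\tau$, and $D\sfb_S=(s/p^m)\sfb_S$. Let $\cN_m$ be the set of all integers $\tau+(r-1)w_h(\ld\omega)$, where $\tau$ and $l$ are arbitrary and $0\ne\omega\in W_\tau$. By \eqref{Delta}, such an integer determines $\tau$ and $\ld\omega$.

For $\ord_p(s)=m$ and $S\subset P$, let $\tau$ and $\theta$ be as displayed, and let $X,X'$ be given by \eqref{rule}. Put
\begin{equation}\label{long}
\begin{aligned}
\ell(s,S)&=a_m-\Delta_h-w_h(X)-w_h(X'),\\
N(s,S)&=s+r^h\nm S+(r-1)\bigl(a_m-\Delta_h-w_h(X')\bigr).
\end{aligned}
\end{equation}
Then $|\ell(s,S)-a_m|\le\Delta_h$. By \eqref{Delta}, it follows that $p^m<\ell(s,S)<p^{m+1}$.

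\begin{prop}\label{longd}
For $m\ge d$, the classes $[N]$ and $[-1-N]$, $N\in\cN_m$, form a basis of $\cE_{p^m}$. Up to units, the nonzero differentials with length in $[p^m,p^{m+1})$ are
\[
d_{\ell(s,S)}\,[\tau+(r-1)w_h(X)]=[N(s,S)],\qquad \ord_p(s)=m,\quad S\subset P.
\]
The source has cohomological degree $|S|$.
\end{prop}

\begin{proof}
The first assertion for $m=d$ is Proposition \ref{short}. We assume it for $m$, determine the differentials, and deduce it for $m+1$. Write $\Delta=\Delta_h$, $Q=Q_h$ and $B_S=B_S^{(h)}$. By \eqref{Delta},
\begin{equation}\label{gap}
a_m-\Delta>p^m,\qquad a_{m+1}-\Delta>p^{m+1}.
\end{equation}

Fix $\tau$ and $l$ with $W=W_\tau\ne0$, and put $\tau'=r^h\nm P-fp^{m+1}-\tau$. Then $W'$ is the space $W_{\tau'}$ in degree $d-1-l$. The integer attached to $\tau'$ and $S^c$ is $s'=-s-fp^{m+1}$. Put
\[
\lambda=\nu(z^\tau),\qquad\lambda'=\nu(z^{\tau'}),\qquad\Gamma=\lambda+a_m .
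\]
The formula for $\Delta$ gives
\begin{equation}\label{crit}
\Gamma+\lambda'-\Delta=\nu(z^{-1}).
\end{equation}

\emph{Step 1: representatives for the sources.} Define a linear map $\Phi$ on $W$ by $\Phi(\sfb_S)=z_sB_S$. Define $\Phi'$ on $W'$ in the same way. We have $z_s/z^s=1+O(y^{2r^h/3})$ and $2r^h/3>\Delta$. So if $\omega=\sum k_X\sa_X$, Proposition \ref{B}(c) shows that $z^{-\tau}\Phi(\omega)$ is $\sum k_XA_X$ plus terms of positive valuation. By Proposition \ref{B}(d), the leading term of $\Phi(\omega)$ is a unit multiple of $[\tau+(r-1)w_h(\ld\omega)]$. In particular
\[
\lambda-\Delta\le\nu(\Phi\omega)\le\lambda\qquad(\omega\ne0).
\]

\emph{Step 2: candidates for the targets.} Define a linear map $\Psi$ on $W$ by
\[
\Psi(\sfb_S)=\begin{cases}\varepsilon_m(s/p^m)^{-1}\,\delta(z_sB_S)&\text{if }\ord_p(s)=m,\\ z_{s+fp^{m+1}}\,\eta\,B_S&\text{otherwise.}\end{cases}
\]
Propositions \ref{zs} and \ref{B}(a), with \eqref{gap}, give
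\begin{equation}\label{Psi}
\nu(\Psi\omega)\ge\Gamma-\Delta,\qquad\nu(\delta\Psi\omega)\ge\Gamma+p^{m+1},\qquad\delta\Phi\omega\equiv\varepsilon_m\Psi(D\omega)\mod C_{\lambda+p^{m+1}} .
\end{equation}
Note that $\lambda+p^{m+1}>\Gamma$.

\emph{Step 3: the pairing.} We claim that there is a constant $C_0\in k^\times$ with
\begin{equation}\label{pair}
\textstyle\int\Psi(\omega)\Phi'(\omega')=C_0\langle\omega,\omega'\rangle .
\end{equation}
By \eqref{crit}, terms of $\Psi(\omega)$ with valuation greater than $\Gamma$ do not contribute. Modulo such terms $\Psi(\sfb_S)=bB_S$, where $b$ has leading term $z^{s+fp^{m+1}}\bar\eta$ and $\nu(\delta b)\ge\nu(b)+r^h$.

Let $\sfb_{S'}$ be a basis element of $W'$, with associated integer $s'$. We compute in the ring of (R2) with $\rho=r^h$. By Proposition \ref{B}(b),(c), the cochain $z^{-r^h\nm S}B_S$ represents $\sum J_{S,X}\alpha_X$ in $H^*(C_{-Q}/C_{r^h-Q})$, and similarly for $S'$. By \eqref{alpha}, the product of these two classes is $\langle\sfb_S,\sfb_{S'}\rangle A_P$ in $H^*(C_{-2Q}/C_{r^h-2Q})$. Hence
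\[
bB_S\,z_{s'}B_{S'}\equiv\langle\sfb_S,\sfb_{S'}\rangle\; b\,z_{s'}z^{r^h(\nm S+\nm{S'})}A_P
\]
modulo coboundaries and terms of valuation at least $\nu(z^{-1})+r^h-2Q+\Delta$. This bound exceeds $\nu(z^{-1})$ by \eqref{Q}. The cochain on the right has leading term $\bar\eta\bar\xi_P$, whatever $S$ and $S'$ may be. This proves \eqref{pair}.

\emph{Step 4: identifying the targets.} A cochain in the homogeneous component of $\Psi\omega$, with valuation in $[\Gamma-\Delta,\Gamma]$, has order $\tau+(r-1)(a_m+w)$ for an integer $w\in[-\Delta,0]$. Compare this with an element $N=\tau_1+(r-1)w_1$ of $\cN_m$. Here $r^h\mid\tau_1$ and $w_1\in[-\Delta,0]$.

If the order were $N$, then $r^h$ would divide $a_m+w-w_1$. This is impossible by \eqref{Delta}, since $a_m\equiv a_{dh-1}\bmod r^h$. If the order is $-1-N$, then \eqref{crit} gives $\tau'-\tau_1=(r-1)(w+w_1+\Delta)$, which forces $\tau_1=\tau'$. So the only classes of $\cE_{p^m}$ in this range and in degree $l+1$ are the duals
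\[
Y_{X'}=[-1-\tau'-(r-1)w_h(X')],
\]
where $X'$ is a leading set of an element of $W'$.

Let $0\ne\omega\in W$. By \eqref{Psi}, the leading term of $\Psi\omega$ defines a class in $\cE_{p^m}$. By the definition of the spectral sequence, we may subtract coboundaries $\delta b'$ with
\[
\nu(b')>\Gamma-\Delta-p^m>\lambda
\]
until either the valuation exceeds $\Gamma$ or the leading term is a unit multiple of some $Y_{X'}$. This does not change $\delta\Psi\omega$. Nor does it change \eqref{pair}. Indeed $\int\delta b'\cdot\Phi'\omega'=\pm\int b'\cdot\delta\Phi'\omega'$, and $\nu(\delta\Phi'\omega')\ge\lambda'+a_m-\Delta$, so the integrand on the right has valuation greater than $\nu(z^{-1})$.

Since the pairing is perfect, the valuation cannot exceed $\Gamma$. A cochain with leading term $Y_{X'}$ pairs nontrivially with $\Phi'\omega'$ when $\ld\omega'=X'$, and trivially when $\nm{\ld\omega'}<\nm{X'}$. Therefore $X'=\ld^*\omega$.

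\emph{Step 5: the differentials.} Every leading set of $W'$ equals $\ld^*\omega$ for some $\omega$. So by \eqref{Psi} and Step 4, the classes $Y_{X'}$ support no differentials of length less than $p^{m+1}$.

Take the bases of Lemma \ref{linear}. If $\theta=\epsilon_S$, then $\nu(\delta\Phi\omega_S)\ge\lambda+p^{m+1}$. So the leading term of $\Phi\omega_S$ supports no such differential either.

If $\theta\ne\epsilon_S$, then $\ld^*D\omega_S=\ld\omega'_S=X'$. By \eqref{Psi} and Step 4, we may alter $\Phi\omega_S$ by cochains of valuation greater than $\lambda$ so that its coboundary has leading term a unit multiple of $Y_{X'}$. By \eqref{crit}, $Y_{X'}=[N(s,S)]$. These sources are distinct basis elements, and so are these targets. Thus the differentials are as stated.

The classes which remain are given by the leading sets of $\ker D\subset W$, and by the duals of the leading sets of the right radical of $\langle D-,-\rangle$. These two subspaces are spanned by the $\sfb_S$ with $p^{m+1}\mid s$ and by the $\sfb_{S^c}$ with $p^{m+1}\mid s'$. If $j<d-1$, they are the spaces $W_\tau$ and $W_{\tau'}$ for $m+1$. If $j=d-1$, each is spanned by at most one basis element, and
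\[
s+r^h\nm S+(r-1)w_h(\sigma S)=s+r^{h+1}\nm S+(r-1)w_{h+1}(S).
\]
In both cases the remaining classes are $[N]$ and $[-1-N]$ for $N\in\cN_{m+1}$.
\end{proof}

For $0\le i\le d-1$, let $P_i$ consist of the $i$ largest elements of $P$. The order of $\bar\xi_{P_i}$ is
\[
N_i=(p+r-1)\,\frac{p^{d-1}-p^{d-1-i}}{p-1}\equiv i\mod p-1 .
\]

\begin{cor}\label{infty}
The classes $[N_i]$ and $[-1-N_i]$, $0\le i\le d-1$, form a basis of $\cE_\infty$. Their cohomological degrees are $i$ and $d-i$.
\end{cor}

\begin{proof}
An integer $N$ lies in $\cN_{dh}$ if and only if $N\equiv(r-1)w_h(X_h)\bmod r^h$ for some $X_h\subset P$, which is then unique. If this holds for all $h$, then \eqref{w} gives $X_h=\sigma X_{h+1}$. For any set $X$ with $i$ elements we have $\sigma^iX=P_i$. Hence $X_h=P_i$ for all $h$. Finally, $(r-1)w_h(P_i)\equiv N_i\bmod r^h$.
\end{proof}

We can now state the result. The numbers $\ell(s,S)$ and $N(s,S)$ were defined in \eqref{long} for $\ord_p(s)\ge d$. If $m=\ord_p(s)<d$, put $S_0=S\cap\{1,\dots,m\}$ and
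\begin{equation}\label{shortdata}
\ell(s,S)=p^m,\qquad N(s,S)=s+\nm{S_0}+(r-1)\bigl(\nm{S_0}/p+p^m\bigr).
\end{equation}
These describe the differential on $z^s\bar\xi_{S_0}c_{S\setminus S_0}$ in Proposition \ref{short}. We allow $n=2$ again; then $P=\emptyset$ and $w_h=\Delta_h=0$.

\begin{thm}\label{main}
Let $p$ be odd and $n\ge2$, and put $v=v_{n-1}$. As a bigraded $\F_p[v]$--module, $H^{*,*}_c(H_n,E_{n*}/I_{n-1})$ is isomorphic to
\[
\Lambda(\zeta)\otimes\Biggl(\ \prod_{\substack{0\le i\le n-2\\ (p-1)\mid i}}\F_p[v]\{\lambda_i\}\ \times\prod_{\substack{0\le i\le n-2\\ (p-1)\mid i+1}}\F_p[v]\{\lambda_i^*\}\ \times\ \prod_{(s,S)}\frac{\F_p[v]}{(v^{\,e\,\ell(s,S)})}\{c_{s,S}\}\Biggr).
\]
The last product is over the nonzero integers $s$ and the subsets $S$ of $\{1,\dots,n-2\}$ for which $p-1$ divides $N(s,S)$. The numbers $\ell$ and $N$ are given by \eqref{shortdata} and \eqref{long}. The cohomological and internal degrees are
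\[
\zeta:(1,0),\qquad\lambda_i:(i,-2eN_i),\qquad\lambda_i^*:(n-1-i,\,2e(N_i+1)),\qquad c_{s,S}:(|S|+1,\,-2eN(s,S)).
\]

Suppose further that $n<2p-2$. Let $V(n-2)$ be a spectrum in the thick subcategory generated by $L_nS^0$, with $E_{n*}V(n-2)\cong E_{n*}/I_{n-1}$ as modules over $E_{n*}$ and $G_n$. Then
\[
\pi_{t-a}\bigl(E_n^{hH_n}\wedge V(n-2)\bigr)\cong H^{a,t}_c(H_n,E_{n*}/I_{n-1})\qquad\bigl(0\le a\le n,\ \ (2p-2)\mid t\bigr),
\]
and all other homotopy groups vanish.
\end{thm}

\begin{proof}
For $n\ge3$, Propositions \ref{short} and \ref{longd} and Corollary \ref{infty} provide the basis required by Lemma \ref{module}. For $n=2$ it was found in Section \ref{s2}. This proves the first part.

For the second, use the strongly convergent homotopy fixed point spectral sequence of \cite{DH}, applied to the dual of $V(n-2)$. Its $E_2$--term is the module just computed, which vanishes unless $0\le a\le n$ and $(2p-2)\mid t$. A differential would have length at least $2p-1>n$, and each stem contains at most one nonzero group.
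\end{proof}

\begin{remark}\label{toda}
A finite Toda complex $V(i)$ contains $V(i-1)$ as a skeleton. There is no finite $V((p+1)/2)$; this is due to Toda \cite{To} for $p=3$, to Ravenel \cite[Chapter 7]{Ra} for $p=5$, and to Nave \cite{Na} for $p\ge7$. So if a finite $V(n-2)$ exists, then $n\le(p+3)/2<2p-2$, and Theorem \ref{main} applies to its localization. For each $n$, an $E_{n*}$--local $V(n-2)$ exists at all sufficiently large primes (see \cite{D}). We make no claim about the homotopy fixed point spectral sequence of a local Toda complex with $n\ge2p-2$.
\end{remark}

\begin{remark}
For $n=2$, write $s=-(p-1)s_0p^m$ with $p\nmid s_0$. Then $c_{s,\emptyset}$ has the degree of $v_2^{s_0p^m-p^m-\dots-1}$, and its order of $v_1$--torsion is $(p+1)(1+p+\dots+p^m)$. This agrees with \cite[Theorem 3.8]{D}.

For $n=3$ all the permutations $\sigma_\mu$ are trivial. So $\ell(s,S)=p+\dots+p^m$ whenever $m=\ord_p(s)\ge1$.

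For $n\ge4$ the corrections in \eqref{long} do occur. For example, take $s=rp-rp^2$ and $S=\{2\}$. Then Proposition \ref{longd} shows that $\bar\xi_1$ supports a differential of length $a_{d+1}-(p-1)(p^{d-2}-1)$.
\end{remark}

\section{The free part and finiteness}\label{s5}

Devinatz \cite[Section 4]{D} calls a complete $\F_p[v]$--module \emph{essentially of finite rank} if its quotient by the closure of its torsion submodule is finitely generated. In \cite{D2} he conjectured that this property holds for most closed subgroups of the stabilizer group, and proved it for certain topologically cyclic ones. For $H_n$, Theorem \ref{main} gives the quotient exactly.

\begin{cor}
For every odd $p$ and every $n\ge2$, the quotient of $H^*_c(H_n,E_{n*}/I_{n-1})$ by the closure of its $v$--torsion is a free $\F_p[v]$--module of rank
\[
2\Bigl(1+\Bigl\lfloor\frac{n-2}{p-1}\Bigr\rfloor+\Bigl\lfloor\frac{n-1}{p-1}\Bigr\rfloor\Bigr).
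\]
The same holds for $\pi_*(E_n^{hH_n}\wedge V(n-2))$ if $n<2p-2$ and $V(n-2)$ has a self-map inducing $v$.
\end{cor}

\begin{proof}
The closure of the torsion is the product of the torsion factors in Theorem \ref{main}. It remains to count the integers $i$ in $[0,n-2]$ which are congruent to $0$ or to $-1$ modulo $p-1$. The isomorphism with the homotopy groups is natural, so it commutes with a self-map.
\end{proof}

For $n<p$ the quotient is generated by $1$ and $\zeta$, as it is at height two. The first additional generator appears at $n=p$. It is $\lambda^*_{p-2}$, which lies in cohomological degree one and is represented by the cocycle $\eta$.

\end{document}
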